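\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\He}{He}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the polynomial bound on the geodesic diameter of sets
defined by few quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Coste and Moussa: if a
subset of the unit ball of $\R^n$ is defined by $k$ quadratic equations and
inequalities, then the geodesic diameters of its connected components add up to
at most a polynomial in $n$ of degree $O(k)$. The bound we obtain is
$(16n+16)^{3k+5}$. The proof uses the gradient flow of a barrier function,
Sard's theorem and a count of dimensions of spaces of polynomials.
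\end{abstract}

\section{Introduction}

The size of a semialgebraic set, whether measured by topological or by metric
invariants, can be estimated from the degree $d$ of its defining polynomials and
the dimension $n$ of the ambient space. The estimates usually grow exponentially
with $n$. For instance, D'Acunto and Kurdyka \cite{DK1} proved that two points
in one connected component of the part of a real algebraic set lying in the unit
ball can be joined, within this component, by a path of length $O(d)^{n-1}$.
\par\medskip

Sets defined by a small number $k$ of quadratic polynomials are much less
complicated. Barvinok \cite{Bk} bounded the sum of their Betti numbers by
$n^{O(k)}$. Coste and Moussa \cite{CM} proved the metric counterpart: for the
intersection of such a set with the unit ball, the sum of the geodesic diameters
of the connected components is at most a polynomial in $n$ of degree $O(k)$.
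Their proof, the only one we know of, reduces the problem in three stages to a
smooth complete intersection. There it needs two delicate genericity results.
One says that the thalweg of a quadratic Morse function (the locus where the
gradient is shortest along the level sets) is a curve. The other says that a
certain nonlinear family of symmetric matrices has corank $O(\sqrt k)$
everywhere. \par\medskip

Here we prove the full theorem (Theorem \ref{main}), with the explicit bound
$(16n+16)^{3k+5}$, and we need neither of these two results. Our key case,
treated in Section 2, is that of an \emph{open} set. We let its points descend
along the gradient of a logarithmic barrier, and we show that the trajectories
are short and have few possible endpoints. \par\medskip

Three observations make the proof short. First, instead of perturbing the set and
the function until the thalweg becomes a curve, we add a small constant vector
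to the equation of the thalweg. By Sard's theorem this gives a smooth curve,
and this curve still controls the trajectories. Second, only nondegenerate
solutions of polynomial systems then have to be counted. A B\'ezout inequality
for two groups of variables does this with no information on coranks. Third, we
do not estimate diameters directly, but prove that among sufficiently many
points two are always joined by a short path. This statement comes from the
pigeonhole principle, with no need for Morse theory, and it passes from open
sets to the general case in one step. \par\medskip

Several ingredients are borrowed. The comparison of trajectories with a thalweg,
and the estimate of its length by hyperplane sections, come from Kurdyka
\cite{Ku} and D'Acunto and Kurdyka \cite{DK1,DK2}. Approximate thalwegs already
appear, in a qualitative form, in \cite{Ku,BDLM}. Gradient trajectories are used
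to join points of open semialgebraic sets in \cite{DK2,HRSS}. The idea of making
most equations linear in $x$ by means of $O(k)$ extra unknowns is taken from
\cite{Bk,CM}. The B\'ezout inequality is classical \cite{MS}; it was applied to
Lagrange systems in \cite{ST}, and combined with integral geometry for the
central path of linear programming in \cite{DMS}. None of these papers is needed
to read the proof. Apart from textbook analysis, we only use the fact that the
connected components of a semialgebraic set are semialgebraically path
connected. \par\medskip

Section 3 deduces the theorem from the open case. Section 4 contains some
questions about the best exponent of $n$.

\section{Open sets defined by quadratic inequalities}

Throughout the paper $n\geq 1$, ``quadratic'' means real of degree at most 2,
and
$$D=16(n+1)\;.$$
We write $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ for the Euclidean
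scalar product and norm, and $\He$ for the Hessian matrix. A solution of a
system with as many equations as unknowns is \emph{nondegenerate} if the
Jacobian matrix of the system is invertible there.

In this section $q_1,\ldots,q_r$ are quadratic polynomials such that the open
set
$$U=\{x\in\R^n \mid -1<q_i(x)<1,\ i=1,\ldots,r\}$$
is nonempty and contained in the ball $\Vert x\Vert\leq 2$. No genericity is
assumed.

\subsection{Trajectories of the gradient and tilted thalwegs}

Define the barrier function $f:U\to\R$ by
$$f(x)=\sum_{i=1}^r h(q_i(x))-\langle b,x\rangle\;,\qquad
h(s)=-\tfrac12\log(1-s^2)\;,$$
where $b\in\R^n$ is a regular value of the gradient of $\sum_i h\circ q_i$. Such
a $b$ exists by Sard's theorem. The solutions of $\nabla f=0$ are then
nondegenerate, hence isolated, so $f$ has at most countably many critical
values. Since $h\geq 0$, we have $h(q_i)\leq t+2\Vert b\Vert$ on the sublevel
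set $\{f\leq t\}$. The $q_i$ therefore stay away from $\pm1$ on this set, and it
is compact. \par\medskip

Set $g=\frac12\Vert\nabla f\Vert^2$, so that $\nabla g=\He(f)\,\nabla f$, and
consider the mapping
$$G:U\times\R\longrightarrow\R^n\;,\qquad
G(x,\lambda)=\nabla g(x)-\lambda\,\nabla f(x)\;.$$
The usual equation of the thalweg is $G=0$. For a regular value $a\neq0$ of $G$,
we call $\theta_a=G^{-1}(a)$ a \emph{tilted thalweg}. It is a smooth curve in
$U\times\R$, not necessarily connected, on which $\nabla f$ does not vanish. By
Sard's theorem, $a$ can be taken arbitrarily small.

We shall use the following formula, valid for a smooth function $\varphi$ and a
continuous function $w\geq0$ on a smooth curve $\theta$:
\begin{equation}\label{change}
\int_\theta w\,|d\varphi|=\int_\R\ \sum_{z\in\varphi^{-1}(t)}w(z)\ dt\;.
\end{equation}
It is the ordinary change of variable on each arc of $\{d\varphi\neq0\}$,
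together with the fact that the critical values of $\varphi$ have measure zero.

\begin{proposition}\label{length}
Assume that, for every tilted thalweg $\theta_a$, every $j\in\{1,\ldots,n\}$ and
almost every $c\in\R$, at most $K$ points of $\theta_a$ satisfy $x_j=c$. Then
every point of $U$ is joined in $U$ to a critical point of $f$ by a path of
length at most $4nK$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the solution of $\gamma'=-\nabla f(\gamma)$ starting at the given
point, which we may suppose noncritical. It stays in a compact sublevel set, so
it is defined on $[0,\infty)$, and it meets no critical point. Thus
$f\circ\gamma$ is a diffeomorphism onto an interval $J$. For $t\in J$, let $z_t$
be the point of $\gamma$ where $f=t$, and set $\sigma(t)=\Vert\nabla f(z_t)\Vert$.
Since $(f\circ\gamma)'=-\Vert\nabla f(\gamma)\Vert^2$, we have
\begin{equation}\label{lengthgamma}
\mathrm{length}(\gamma)=\int_0^\infty\Vert\nabla f(\gamma(s))\Vert\,ds
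=\int_J\frac{dt}{\sigma(t)}\;.
\end{equation}

Fix a tilted thalweg $\theta_a$. For a regular value $t\in J$ of $f$, let $x$
minimize $g-\langle a,\cdot\rangle$ on the compact hypersurface $f^{-1}(t)$. The
Lagrange condition says exactly that $(x,\lambda)\in\theta_a$ for some
$\lambda$. Moreover $g(x)\leq g(z_t)+\langle a,x-z_t\rangle$, whence
$$\Vert\nabla f(x)\Vert^2\leq\sigma(t)^2+8\Vert a\Vert\;.$$
On $\theta_a$ we have $|df|\leq\Vert\nabla f\Vert\sum_j|dx_j|$ and
$|x_j|\leq2$. Applying (\ref{change}) first to $f$ and then to each $x_j$, we
get
$$\int_J\frac{dt}{\sqrt{\sigma(t)^2+8\Vert a\Vert}}
\ \leq\ \int_{\theta_a}\frac{|df|}{\Vert\nabla f\Vert}
\ \leq\ \sum_{j=1}^n\int_{\theta_a}|dx_j|\ \leq\ 4nK\;.$$
Let $a$ tend to $0$ along a sequence of nonzero regular values of $G$. By
Fatou's lemma, $\mathrm{length}(\gamma)\leq4nK$. In particular $\gamma$ has a
limit in the compact sublevel set. The gradient vanishes at this limit, because
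the first integral in (\ref{lengthgamma}) is finite.
\end{proof}

\subsection{B\'ezout's way: systems with few nonlinear equations}

We now use the fact that the $q_i$ are quadratic.

\begin{proposition}\label{count}
\begin{itemize}
\item[(i)] The function $f$ has at most $D^r$ critical points.
\item[(ii)] If $c$ is a regular value of $x_j$ on a tilted thalweg $\theta_a$,
then at most $D^{2r+1}$ points of $\theta_a$ satisfy $x_j=c$.
\end{itemize}
\end{proposition}

Both bounds come from a special case of the bihomogeneous B\'ezout inequality.
We include a proof. It counts dimensions, as elementary proofs of B\'ezout
inequalities commonly do (compare \cite{Wo}).

\begin{lemma}\label{bezout}
Let $F_1,\ldots,F_{n+m}$ be real polynomials in $(x,y)\in\R^n\times\R^m$, of
degree at most $8$ in $x$ and at most $2$ in $y$. Assume that $F_1,\ldots,F_n$
have degree at most $1$ in $x$. Then the system $F=0$ has at most $D^m$
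nondegenerate solutions.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_N$ be distinct nondegenerate solutions, and choose polynomials
$P_1,\ldots,P_N$ with $P_j(z_i)=\delta_{ij}$. For $\alpha\in\mathbb{N}^{n+m}$
write $F^\alpha=\prod_\ell F_\ell^{\alpha_\ell}$.

The products $P_jF^\alpha$ are linearly independent. Indeed, suppose that
$\sum c_{j,\alpha}P_jF^\alpha=0$, and let $c_{i,\beta}$ be a nonzero coefficient
with $|\beta|$ minimal. Near $z_i$ the $F_\ell$ are local coordinates and
$P_j=\delta_{ij}+O(\Vert F\Vert)$. The relation gives
$\sum_{|\alpha|=|\beta|}c_{i,\alpha}F^\alpha=O(\Vert F\Vert^{|\beta|+1})$, which
is impossible for a nonzero form of degree $|\beta|$.

Now keep only the $\alpha$ such that
$$\alpha_1+\cdots+\alpha_n+8\,(\alpha_{n+1}+\cdots+\alpha_{n+m})\leq T\;.$$
As $T\to\infty$, their number is asymptotic to the volume
$T^{n+m}/(8^m(n+m)!)$ of the corresponding simplex. The products $P_jF^\alpha$
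have degree at most $T+O(1)$ in $x$ and $2T+O(1)$ in $y$, so they lie in a space
whose dimension is asymptotic to $T^n(2T)^m/(n!\,m!)$. Therefore
$N\leq16^m\binom{n+m}{m}\leq16^m(n+1)^m=D^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
The matrices $H_i=\He(q_i)$ are constant and the vectors $\nabla q_i$ have degree
at most 1 in $x$. Set $u_i=h'(q_i)$ and
$v_i=h''(q_i)\,\langle\nabla q_i,\nabla f\rangle$. By the chain rule,
$$\nabla f=W\quad\mbox{and}\quad
\nabla g=\sum_{i=1}^r\big(u_i\,H_iW+v_i\,\nabla q_i\big)\;,
\quad\mbox{where}\quad W=\sum_{i=1}^r u_i\,\nabla q_i-b\;.$$
We now regard $u,v\in\R^r$ as new unknowns and $W$ as a polynomial in $(x,u)$.
Since $h'(s)=s/(1-s^2)$ and $h''(s)=(1+s^2)/(1-s^2)^2$, the definitions of $u$
and $v$ are equivalent, for $x\in U$, to the equations
\begin{align}
(1-q_i^2)\,u_i&=q_i &&(i=1,\ldots,r)\;,\label{defu}\\
(1-q_i^2)^2\,v_i&=(1+q_i^2)\,\langle\nabla q_i,W\rangle
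&&(i=1,\ldots,r)\;.\label{defv}
\end{align}
Their Jacobian matrix with respect to $(u,v)$ is triangular, and its diagonal
entries do not vanish for $x\in U$. Hence a nondegenerate solution of a system
remains nondegenerate when we rewrite the system using $u$ and (\ref{defu}), or
using $u,v$ and (\ref{defu}), (\ref{defv}).

(i) Each critical point of $f$ is a nondegenerate solution of $\nabla f=0$. It
thus gives a nondegenerate solution $(x,u)$ of the system formed by $W=0$ and
(\ref{defu}). Lemma \ref{bezout} applies with $y=u$ and $m=r$.

(ii) Since $a$ and $c$ are regular values, each point to be counted is a
nondegenerate solution $(x,\lambda)$ of $G=a$, $x_j=c$. It thus gives a
nondegenerate solution $(x,u,v,\lambda)$ of the system formed by the $n$
equations
\begin{equation}\label{linear}
\sum_{i=1}^r\big(u_i\,H_iW+v_i\,\nabla q_i\big)-\lambda W=a\;,
\end{equation}
together with (\ref{defu}), (\ref{defv}) and $x_j=c$. These four groups of
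equations have degrees at most $1$, $4$, $8$ and $1$ in $x$, and they all have
degree at most $2$ in $y=(u,v,\lambda)$. Lemma \ref{bezout} applies with
$m=2r+1$.
\end{proof}

\subsection{Combining the two estimates}

\begin{proposition}\label{open}
Among any $D^r+1$ points of $U$, there are two which are joined in $U$ by a path
of length at most $8nD^{2r+1}$.
\end{proposition}

\begin{proof}
By Proposition \ref{count}(ii) and Sard's theorem, Proposition \ref{length}
applies with $K=D^{2r+1}$. So each of the points is joined to a critical point of
$f$ by a path of length at most $4nD^{2r+1}$. By Proposition \ref{count}(i), two
of these paths end at the same point.
\end{proof}

\section{Sets defined by quadratic equations and inequalities}

Let $Q_1,\ldots,Q_k$ be arbitrary quadratic polynomials in $n$ variables, let
$I_1,\ldots,I_k$ be arbitrary intervals of $\R$, and set
\begin{equation}\label{defM}
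M=\{x\in\R^n\mid\Vert x\Vert\leq1,\ Q_1(x)\in I_1,\ldots,\ Q_k(x)\in I_k\}\;.
\end{equation}
Equations, nonstrict inequalities and strict inequalities correspond to the
intervals $\{0\}$, $[0,\infty)$ and $(0,\infty)$. We treat them all at once.

\begin{proposition}\label{general}
Among any $D^{k+1}+1$ points of $M$, there are two which are joined in $M$ by a
path of length at most $L=8nD^{2k+3}$.
\end{proposition}

\begin{proof}
Set $Q_0(x)=\Vert x\Vert^2$ and $I_0=[0,1]$. For $i=0,\ldots,k$, let $\alpha_i$
and $\beta_i$ be the least and the greatest value of $Q_i$ at the given points,
so that $[\alpha_i,\beta_i]\subset I_i$. For $0<\epsilon\leq1$, the set
$$U_\epsilon=\{x\in\R^n\mid\alpha_i-\epsilon<Q_i(x)<\beta_i+\epsilon,\
i=0,\ldots,k\}$$
contains these points and lies in the ball of radius 2. It has the form studied
in Section 2, for the $r=k+1$ polynomials
$(2Q_i-\alpha_i-\beta_i)/(\beta_i-\alpha_i+2\epsilon)$. By Proposition
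\ref{open}, two of the points are joined by an $L$-Lipschitz path
$\gamma_\epsilon:[0,1]\to U_\epsilon$.

There are finitely many pairs of points, so one pair occurs for a sequence of
$\epsilon$ tending to $0$. By the Arzel\`a--Ascoli theorem, a subsequence of the
corresponding paths converges to an $L$-Lipschitz path joining this pair. Along
the limit path $\alpha_i\leq Q_i\leq\beta_i$ for all $i$, so it lies in $M$.
\end{proof}

The \emph{geodesic distance} $d(p,p')$ is the infimum of the lengths of the
paths from $p$ to $p'$ in $M$, and the \emph{geodesic diameter} of a connected
component is the supremum of $d$ on it. The distance is infinite between
different components. A semialgebraic set has finitely many connected
components, and any two points of one of them are joined in it by a continuous
semialgebraic path \cite[Theorem 2.4.5 and Proposition 2.5.13]{BCR}. Such a path
has finite length, since its coordinates are piecewise monotone. We can now
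prove the theorem of Coste and Moussa.

\begin{theorem}\label{main}
Let $M$ be the intersection of the closed unit ball of $\R^n$ with the set of
solutions of a system of $k$ quadratic equations, nonstrict inequalities and
strict inequalities, or more generally any set of the form (\ref{defM}). Then
the geodesic diameters of the connected components of $M$ have sum at most
$$(16n+16)^{3k+5}\;.$$
\end{theorem}

\begin{proof}
Set $\rho=D^{2k+4}$, so that $\rho>L$. In each connected component $M_j$ take any
two points $p_j,p_j'$, and let $d_j=d(p_j,p_j')$. Along a path of finite length
from $p_j$ to $p_j'$ the function $d(p_j,\cdot)$ is continuous, so it takes each
of the values $0,\rho,\ldots,\lfloor d_j/\rho\rfloor\rho$. This gives more than
$d_j/\rho$ points of $M_j$, whose mutual distances are at least $\rho$ by the
triangle inequality.

Collecting these points over all $j$, we obtain at least $\sum_jd_j/\rho$ points
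of $M$, no two of which are joined by a path of length at most $L$. By
Proposition \ref{general}, $\sum_jd_j\leq\rho\,D^{k+1}=D^{3k+5}$. It remains to
take the supremum over the $p_j$ and $p_j'$.
\end{proof}

\section{Questions}

Let $e(k)$ be the infimum of the exponents $e$ such that, for fixed $k$, the sum
in Theorem \ref{main} is $O(n^e)$. We have shown that $e(k)\leq3k+5$; following
the reductions of \cite{CM} one finds $4k+O(\sqrt k)$. An easy example shows that
linear growth in $k$ cannot be avoided. The three equations
$$\sum_{j=1}^p x_j^2=1\;,\qquad\sum_{j=1}^p j\,x_j^2=s\;,\qquad
\sum_{j=1}^p j^2x_j^2=s^2$$
imply $\sum_j(j-s)^2x_j^2=0$, and so define exactly $2p$ points $(x,s)$ of
$\R^{p+1}$. Take the product of $\ell$ copies of this set, shrink it into the
ball of radius $1/2$ and add one free variable. We get $3\ell$ quadratic
equations in $n=\ell(p+1)+1$ variables, which cut out $(2p)^\ell$ disjoint
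segments of length at least $\sqrt3$ in the unit ball. Hence
$e(k)\geq\lfloor k/3\rfloor$. Does $e(k)/k$ have a limit, and what is it?
\par\medskip

For smooth complete intersections, \cite{CM} gives the exponent $2k+O(\sqrt k)$,
which is smaller than ours when $k$ is large. Our paths have length
$O(n^{2k+4})$, and the remaining factor $n^{k+1}$ is the cost of the pigeonhole
argument. Is $e(k)\leq2k+O(1)$? \par\medskip

Finally, the sum is large in the example above only because there are many
components. How fast can the geodesic diameter of a \emph{single} component grow
with $n$ when $k$ is fixed?

\end{document}
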